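\documentclass[leqno]{amsproc}
\usepackage{times}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{{\partial}}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Stability of trapped Gaussons]{A direct proof of orbital
  stability for Gaussons in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Carles and Ferriere proved that the Gaussian standing waves of the
  defocusing logarithmic Schr\"odinger equation with harmonic
  potential are orbitally stable. We give a short proof of their
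  theorem. Up to a constant, the action is the sum of the quadratic
  form of a harmonic oscillator and of a relative entropy with
  non-negative integrand. By the spectral gap of the oscillator, it
  controls the distance to the orbit of the Gausson on the whole
  energy space. No minimization problem or compactness argument is
  needed. The same identity also yields a Lipschitz stability
  estimate, for initial data of any size.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note is concerned with the equation
\begin{equation}
  \label{eq:logNLS}
  i\d_t u+\frac12\Delta u=V(x)u+\lambda\ln\left(|u|^2\right)u,\quad
  u_{\mid t=0}=u_0,
\end{equation}
where $x\in\R^d$, $d\ge1$, and $V$ is a harmonic potential. Two
quantities are formally preserved by the flow, the mass and the energy:
\begin{equation}
  \label{eq:conserv}
  \begin{aligned}
    M(u)&=\|u\|_{L^2}^2,\\
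    E(u)&=\frac12\|\nabla u\|_{L^2}^2+\int_{\R^d}V|u|^2dx
    +\lambda\int_{\R^d}|u|^2\left(\ln|u|^2-1\right)dx.
  \end{aligned}
\end{equation}
The corresponding energy space is
\begin{equation*}
  \Sigma=\left\{f\in H^1(\R^d),\ xf\in L^2(\R^d)\right\},\quad
  \|f\|_\Sigma^2=\|f\|_{L^2}^2+\|\nabla f\|_{L^2}^2+\|xf\|_{L^2}^2 .
\end{equation*}
The nonlinearity goes back to Bia{\l}ynicki-Birula and Mycielski
\cite{BiMy76}. With a harmonic trap, \eqref{eq:logNLS} has been used as
a model for Bose--Einstein condensates \cite{Bou15}.

\subsection{Mathematical background}

When $V=0$ and $\lambda<0$, the Cauchy problem was solved in
\cite{CaHa80}, and there are Gaussian standing waves, the
\emph{Gaussons} \cite{BiMy79}. They are orbitally stable
\cite{Caz83,Ar16}, and so are their analogues in a harmonic trap
\cite{ACS20}. For $\lambda<0$, see also the recent papers \cite{LMZ26},
on ground states under anisotropic or partial confinement, and
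\cite{Ar26}, on stability for an inhomogeneous equation.
\smallbreak

When $V=0$ and $\lambda>0$, all solutions in $\Sigma$ disperse
\cite{CaGa18}. Carles and Ferriere \cite{CaFe21} showed that a harmonic
trap restores stable Gaussons. Their proof, the only one we know of,
follows the method of Cazenave and Lions \cite{CaLi82}, as in
\cite{ACS20}. They minimize the action on the Nehari manifold, and
identify the minimizers through the equality case of an entropy
inequality. They then prove that minimizing sequences are bounded and,
with the help of the Br\'ezis--Lieb lemma, relatively compact in
$\Sigma$. Stability follows by contradiction, after a projection onto
the Nehari manifold. Our purpose is to replace all of these steps by
one identity and two elementary inequalities.

\subsection{Main results}

From now on, $\lambda>0$ and
\begin{equation}
  \label{eq:V}
  V(x)=\frac{\omega^2}{2}|x|^2,\quad
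  \omega^2=\kappa(\kappa+2\lambda),\quad \kappa>0.
\end{equation}
Global existence is part of the stability theorem, so we include a
proof of the following known result \cite[Proposition~1.3]{CaFe21}.

\begin{proposition}\label{prop:cauchy}
  Every $u_0\in\Sigma$ gives rise to exactly one solution of
  \eqref{eq:logNLS} in the class
  $L^\infty_{\rm loc}(\R;\Sigma)\cap C(\R;L^2)$. It satisfies
  $M(u(t))=M(u_0)$ and $E(u(t))=E(u_0)$ for all $t\in\R$.
\end{proposition}

For $\nu\in\R$, the Gausson and the action are defined by
\begin{equation*}
  \phi_\nu(x)=e^{-\frac{\nu+\kappa d/2}{2\lambda}}e^{-\kappa|x|^2/2},
  \quad S_\nu=E+\nu M.
\end{equation*}
The next statement is \cite[Theorem~1.5]{CaFe21}, supplemented with the
estimate \eqref{eq:main}.

\begin{theorem}\label{theo:main}
  Let $d\ge1$, $\lambda,\kappa>0$ and $\nu\in\R$, with $V$ as in
  \eqref{eq:V}. Then $e^{i\nu t}\phi_\nu$ solves \eqref{eq:logNLS}.
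  There is $C=C(d,\kappa,\lambda)$ such that for every $u_0\in\Sigma$,
  the solution $u$ is global and
  \begin{equation}
    \label{eq:main}
    \sup_{t\in\R}\inf_{\theta\in\R}\|u(t)-e^{i\theta}\phi_\nu\|_\Sigma^2
    \le C\left(S_\nu(u_0)-S_\nu(\phi_\nu)\right).
  \end{equation}
  In particular, $e^{i\nu t}\phi_\nu$ is orbitally stable: given
  $\eps>0$, one can find $\eta>0$ such that
  \begin{equation*}
    \|u_0-\phi_\nu\|_\Sigma<\eta\quad\Longrightarrow\quad
    \sup_{t\in\R}\inf_{\theta\in\R}
    \|u(t)-e^{i\theta}\phi_\nu\|_\Sigma<\eps.
  \end{equation*}
\end{theorem}

The proof rests on the identity, valid for all $f\in\Sigma$,
\begin{equation*}
  S_\nu(f)-S_\nu(\phi_\nu)=\frac12\|(\nabla+\kappa x)f\|_{L^2}^2
  +\lambda\int_{\R^d}\left(|f|^2\ln\frac{|f|^2}{\phi_\nu^2}
    -|f|^2+\phi_\nu^2\right)dx.
\end{equation*}
Both terms on the right are non-negative. The first one keeps $f$ close
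to the line $\C\phi_\nu$, and the second one keeps $\|f\|_{L^2}$ close
to $\|\phi_\nu\|_{L^2}$.

\begin{remark}
  The splitting $\omega^2=\kappa^2+2\lambda\kappa$, the sign of the
  relative entropy and the first eigenvalue of
  $-\Delta+\kappa^2|x|^2$ are already used in
  \cite[Section~4]{CaFe21}, to compute the minimizers on the Nehari
  manifold. What we add is to drop the constraint, to keep the
  remainder terms, and to use the \emph{second} eigenvalue. The
  relative entropy with respect to a Gaussian appears in this context
  in \cite{CaGa18}. The above identity is a logarithmic analogue of the
  energy splitting of Lassoued and Mironescu \cite{LaMi99}. For
  defocusing power nonlinearities, it is known that the Nehari
  constraint can be removed (see \cite{LWYZ26} and its references).
  Finally, deducing stability from a coercive conserved quantity is
  classical, see e.g. \cite{We86}; here, coercivity is global and
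  requires no linearization.
\end{remark}

The logarithmic Sobolev inequality plays no role in
Theorem~\ref{theo:main}. With its help, one can take $\eta$
proportional to $\eps$:

\begin{proposition}\label{prop:lip}
  Under the assumptions of Theorem~\ref{theo:main}, for all
  $u_0\in\Sigma$ and $t\in\R$,
  \begin{equation}
    \label{eq:sharp}
    \|(\nabla+\kappa x)u(t)\|_{L^2}\le
    \frac{\omega}{\kappa}\|(\nabla+\kappa x)u_0\|_{L^2},
  \end{equation}
  and the constant $\omega/\kappa$ is optimal. Moreover, for some
  $C=C(d,\kappa,\lambda)$,
  \begin{equation}
    \label{eq:lip}
    \sup_{t\in\R}\inf_{\theta\in\R}\|u(t)-e^{i\theta}\phi_\nu\|_\Sigma
    \le C\|u_0-\phi_\nu\|_\Sigma.
  \end{equation}
\end{proposition}

\subsection{Outline of the paper}

Section~\ref{sec:cauchy} contains the proof of
Proposition~\ref{prop:cauchy}. A reader who accepts this result and the
continuity of $E$ on $\Sigma$ may go directly to
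Section~\ref{sec:full}, where Theorem~\ref{theo:main} is proved.
Proposition~\ref{prop:lip} is established in Section~\ref{sec:lip}. The
results of \cite{CaFe21} on partial confinement and repulsive
potentials are not discussed here.
\smallbreak

We write $\langle f,h\rangle=\int f\bar h$, also for the duality between
$\Sigma^*$ and $\Sigma$. We use the following textbook fact
\cite[Section~8.3]{Teschl}: for $a>0$, the operator
$\frac12(-\Delta+a^2|x|^2)$, with form domain $\Sigma$, has an
orthonormal basis of eigenfunctions, each of which is a polynomial
times $e^{-a|x|^2/2}$. Its eigenvalues are $a(n+d/2)$, $n=0,1,\dots$,
and the first eigenspace is spanned by $e^{-a|x|^2/2}$.

\section{Cauchy problem}
\label{sec:cauchy}

Let $L=-\frac12\Delta+V$ and $g(z)=z\ln|z|^2$, $g(0)=0$, so that
\eqref{eq:logNLS} reads $i\d_tu=Lu+\lambda g(u)$. Note that
$\langle Lf,f\rangle^{1/2}$ is an equivalent norm on $\Sigma$. The
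arguments of this section are standard. Galerkin approximations were
used for a logarithmic equation in \cite{CaFe22}, and the idea of
obtaining a Cauchy sequence from inequality \eqref{eq:CH} below, due to
Cazenave and Haraux \cite{CaHa80}, can be found in \cite{Ha18,HaOz23}.

\begin{lemma}\label{lem:g}
  If $(f_n)$ is bounded in $\Sigma$, then $(g(f_n))$ is bounded in
  $L^2$. If in addition $f_n\to f$ in $L^2$, then
  $g(f_n)\rightharpoonup g(f)$ in $L^2$ and
  $\int|f_n|^2\ln|f_n|^2\to\int|f|^2\ln|f|^2$. In particular, $E$ is
  continuous on $\Sigma$. Moreover,
  \begin{equation}
    \label{eq:CH}
    \left|\IM\left((g(z_1)-g(z_2))(\bar z_1-\bar z_2)\right)\right|
    \le2|z_1-z_2|^2,\quad z_1,z_2\in\C.
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\delta=1/d$. The space $\Sigma$ is embedded in $L^{2+\delta}$ by
  Sobolev's inequality, and in $L^{2-\delta}$ by H\"older's inequality.
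  Since $|g(z)|^2\lesssim|z|^{2-\delta}+|z|^{2+\delta}$, the first
  claim follows. If $f_n\to f$ in $L^2$, every subsequence has a
  further subsequence along which $g(f_n)\to g(f)$ a.e. Together with
  the $L^2$ bound, this gives $g(f_n)\rightharpoonup g(f)$, hence
  $\langle g(f_n),f_n\rangle\to\langle g(f),f\rangle$.

  For \eqref{eq:CH}, we may assume $0<|z_2|\le|z_1|$. The left-hand
  side then equals
  \begin{equation*}
    2\ln\frac{|z_1|}{|z_2|}\,
    \left|\IM\left(z_2(\bar z_1-\bar z_2)\right)\right|
    \le2\,\frac{|z_1|-|z_2|}{|z_2|}\,|z_2|\,|z_1-z_2|
    \le 2|z_1-z_2|^2.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cauchy}]
  \emph{Uniqueness and mass.} A solution in
  $L^\infty_{\rm loc}(\R;\Sigma)$ has its time derivative in
  $L^\infty_{\rm loc}(\R;\Sigma^*)$. So if $w=u_1-u_2$ is the
  difference of two solutions, $\|w\|_{L^2}^2$ is locally absolutely
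  continuous \cite[Chapter~III, Lemma~1.2]{Temam}, and
  \begin{equation*}
    \frac{d}{dt}\|w\|_{L^2}^2=2\RE\langle\d_tw,w\rangle
    =2\lambda\IM\langle g(u_1)-g(u_2),w\rangle.
  \end{equation*}
  Uniqueness follows from \eqref{eq:CH} and Gronwall's lemma. The
  choice $u_2=0$ gives the conservation of mass.
  \smallbreak

  \emph{Existence.} Let $P_n$ be the orthogonal projection onto the
  span $X_n$ of the eigenfunctions of $L$ with eigenvalue at most $n$.
  In this finite-dimensional space, consider
  \begin{equation}
    \label{eq:galerkin}
    i\d_tu_n=Lu_n+\lambda P_ng(u_n),\quad u_n(0)=P_nu_0.
  \end{equation}
  The vector field is continuous by Lemma~\ref{lem:g}, so Peano's
  theorem provides a maximal $C^1$ solution. Elements of $X_n$ have
  Gaussian decay, so we may differentiate under the integral sign.
  Since $\d_tu_n\in X_n$, we find
  \begin{equation*}
    \frac{d}{dt}E(u_n)=2\RE\langle Lu_n+\lambda g(u_n),\d_tu_n\rangle
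    =2\RE\langle i\d_tu_n,\d_tu_n\rangle=0.
  \end{equation*}
  Thus $E(u_n(t))=E(P_nu_0)$, which tends to $E(u_0)$ because
  $P_nu_0\to u_0$ in $\Sigma$. As
  $|z|^2(\ln|z|^2-1)\ge-C|z|^{2-\delta}$, we have
  $E(f)\ge c\|f\|_\Sigma^2-C\|f\|_\Sigma^{2-\delta}$ for some $c>0$.
  Therefore the $u_n$ are global, and uniformly bounded in
  $L^\infty(\R;\Sigma)$.

  For $m>n$, the function $w=u_m-u_n$ takes its values in $X_m$, hence
  \begin{equation*}
    \frac{d}{dt}\|w\|_{L^2}^2=2\lambda\IM\langle g(u_m)-g(u_n),w\rangle
    +2\lambda\IM\langle g(u_n),(1-P_n)u_m\rangle.
  \end{equation*}
  Now $\|(1-P_n)u_m\|_{L^2}^2\le n^{-1}\langle Lu_m,u_m\rangle$, so by
  Lemma~\ref{lem:g} the right-hand side is at most
  $4\lambda\|w\|_{L^2}^2+Cn^{-1/2}$ in absolute value. By Gronwall's
  lemma, $(u_n)$ converges in $C([-T,T];L^2)$ for every $T>0$. The
  limit $u$ belongs to $L^\infty(\R;\Sigma)$, and
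  $u_n(t)\rightharpoonup u(t)$ in $\Sigma$ for every $t$. Integrate
  \eqref{eq:galerkin} in time and test against an element of
  $\bigcup_kX_k$, which is dense in $\Sigma$. Lemma~\ref{lem:g} and
  dominated convergence show that $u$ solves \eqref{eq:logNLS}.
  \smallbreak

  \emph{Energy.} Lemma~\ref{lem:g} and the weak lower semicontinuity of
  $\langle Lf,f\rangle$ yield $E(u(t))\le E(u_0)$ for all $t\in\R$. By
  uniqueness, the same inequality applies to the solution
  $s\mapsto u(t+s)$. At $s=-t$, it gives $E(u_0)\le E(u(t))$.
\end{proof}

\section{Full harmonic confinement}
\label{sec:full}

In this section, $\nu$ is fixed and we write $\phi=\phi_\nu$. The
operator
\begin{equation*}
  H=\frac12\left(-\Delta+\kappa^2|x|^2-\kappa d\right)
\end{equation*}
has kernel $\C\phi$, and its next eigenvalue is $\kappa$. Hence its
quadratic form
\begin{equation*}
  Q(f)=\frac12\left(\|\nabla f\|_{L^2}^2+\kappa^2\|xf\|_{L^2}^2
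    -\kappa d\|f\|_{L^2}^2\right)
  =\frac12\|(\nabla+\kappa x)f\|_{L^2}^2
\end{equation*}
satisfies, for $f,w\in\Sigma$ and $c\in\C$,
\begin{equation}
  \label{eq:gap}
  Q(f+c\phi)=Q(f),\qquad
  Q(w)\ge\kappa\|w\|_{L^2}^2\quad\text{if }\langle w,\phi\rangle=0.
\end{equation}

\subsection{Decomposition of the action}

By the definitions of $V$ and $\phi$,
\begin{equation*}
  V(x)+\nu=\frac12\left(\kappa^2|x|^2-\kappa d\right)
  -\lambda\ln\phi(x)^2.
\end{equation*}
This has two consequences. First,
$(-\frac12\Delta+V+\nu+\lambda\ln\phi^2)\phi=H\phi=0$, that is,
$e^{i\nu t}\phi$ solves \eqref{eq:logNLS}. Second, for $f\in\Sigma$,
\begin{equation*}
  S_\nu(f)=Q(f)+\lambda\int_{\R^d}
  \left(|f|^2\ln\frac{|f|^2}{\phi^2}-|f|^2\right)dx.
\end{equation*}
In particular $S_\nu(\phi)=-\lambda\|\phi\|_{L^2}^2$, and so
\begin{equation}
  \label{eq:identity}
  \begin{aligned}
    &S_\nu(f)-S_\nu(\phi)=Q(f)+\lambda D_\nu(f),\\
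    &\text{where}\quad D_\nu(f):=\int_{\R^d}
    \left(|f|^2\ln\frac{|f|^2}{\phi^2}-|f|^2+\phi^2\right)dx.
  \end{aligned}
\end{equation}
For $a,b>0$, the inequality $\ln(a/b)\ge1-b/a$ gives
$a^2\ln(a^2/b^2)-a^2+b^2\ge(a-b)^2$, which remains true for $a=0$. We
obtain the classical comparison between relative entropy and Hellinger
distance:
\begin{equation}
  \label{eq:hellinger}
  D_\nu(f)\ge\big\||f|-\phi\big\|_{L^2}^2
  \ge\left(\|f\|_{L^2}-\|\phi\|_{L^2}\right)^2.
\end{equation}

\subsection{Distance to the orbit}

\begin{lemma}\label{lem:distance}
  There is $C_0=C_0(d,\kappa)$ such that for all $f\in\Sigma$,
  \begin{equation*}
    \inf_{\theta\in\R}\|f-e^{i\theta}\phi\|_\Sigma^2\le
    C_0\left(Q(f)+\left(\|f\|_{L^2}-\|\phi\|_{L^2}\right)^2\right).
  \end{equation*}
\end{lemma}

\begin{proof}
  Write $f=re^{i\theta}\phi+w$, with $r\ge0$ and
  $\langle w,\phi\rangle=0$, and let $h=f-e^{i\theta}\phi$. By
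  \eqref{eq:gap}, $Q(h)=Q(f)=Q(w)\ge\kappa\|w\|_{L^2}^2$. Since
  $r\|\phi\|_{L^2}$ differs from $\|f\|_{L^2}$ by at most
  $\|w\|_{L^2}$,
  \begin{equation*}
    \|h\|_{L^2}\le\|w\|_{L^2}+|r-1|\,\|\phi\|_{L^2}
    \le2\sqrt{Q(f)/\kappa}+\big|\|f\|_{L^2}-\|\phi\|_{L^2}\big|.
  \end{equation*}
  The rest of the $\Sigma$-norm is controlled by the definition of $Q$:
  \begin{equation*}
    \|\nabla h\|_{L^2}^2+\kappa^2\|xh\|_{L^2}^2
    =2Q(f)+\kappa d\|h\|_{L^2}^2.\qedhere
  \end{equation*}
\end{proof}

\subsection{Orbital stability}

Let $u_0\in\Sigma$. By Proposition~\ref{prop:cauchy}, the solution $u$
is global and $S_\nu(u(t))=S_\nu(u_0)$. Lemma~\ref{lem:distance},
\eqref{eq:hellinger} and \eqref{eq:identity} give, with
$C=C_0\max(1,1/\lambda)$,
\begin{equation*}
  \inf_{\theta\in\R}\|u(t)-e^{i\theta}\phi\|_\Sigma^2
  \le C\big(Q(u(t))+\lambda D_\nu(u(t))\big)
  =C\big(S_\nu(u_0)-S_\nu(\phi)\big)
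\end{equation*}
for all $t\in\R$. This is \eqref{eq:main}. As $S_\nu$ is continuous on
$\Sigma$, the right-hand side is smaller than $\eps^2$ when
$\|u_0-\phi\|_\Sigma$ is small enough, and Theorem~\ref{theo:main} is
proved.\qed

\section{Lipschitz stability}
\label{sec:lip}

We now prove Proposition~\ref{prop:lip}. We use the logarithmic Sobolev
inequality \cite{Gross75}, in the form of
\cite[Theorem~8.14]{LiebLoss}: for $f\in H^1(\R^d)\setminus\{0\}$ and
$a>0$,
\begin{equation}
  \label{eq:LSI}
  \int_{\R^d}|f|^2\ln\frac{|f|^2}{\|f\|_{L^2}^2}dx
  \le\frac{a^2}{\pi}\|\nabla f\|_{L^2}^2-d(1+\ln a)\|f\|_{L^2}^2.
\end{equation}
We may assume $u_0\ne0$, and choose $\mu\in\R$ such that
$\|\phi_\mu\|_{L^2}=\|u_0\|_{L^2}$, that is,
\begin{equation*}
  \phi_\mu(x)^2=\|u_0\|_{L^2}^2(\kappa/\pi)^{d/2}e^{-\kappa|x|^2}.
\end{equation*}
Then \eqref{eq:LSI} with $a^2=\pi/\kappa$ yields
\begin{equation}
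  \label{eq:DQ}
  D_\mu(u_0)\le\frac1\kappa\|\nabla u_0\|_{L^2}^2
  +\kappa\|xu_0\|_{L^2}^2-d\|u_0\|_{L^2}^2=\frac2\kappa Q(u_0).
\end{equation}
The form $Q$ does not depend on the frequency. So \eqref{eq:identity},
with $\mu$ in place of $\nu$, and the conservation of $S_\mu$ imply
\begin{equation*}
  Q(u(t))\le Q(u(t))+\lambda D_\mu(u(t))=Q(u_0)+\lambda D_\mu(u_0)
  \le\left(1+\frac{2\lambda}{\kappa}\right)Q(u_0).
\end{equation*}
This is \eqref{eq:sharp}, since $1+2\lambda/\kappa=\omega^2/\kappa^2$.
To get \eqref{eq:lip}, apply Lemma~\ref{lem:distance} to $f=u(t)$, and
note that
\begin{gather*}
  Q(u_0)=Q(u_0-\phi_\nu)\le C(\kappa)\|u_0-\phi_\nu\|_\Sigma^2,\\
  \big|\|u(t)\|_{L^2}-\|\phi_\nu\|_{L^2}\big|
  =\big|\|u_0\|_{L^2}-\|\phi_\nu\|_{L^2}\big|\le\|u_0-\phi_\nu\|_{L^2}.
\end{gather*}
Finally, let $q(t)=q_0\cos(\omega t)$, with $q_0\in\R^d\setminus\{0\}$.
A direct computation shows that the oscillating Gausson
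\begin{equation*}
  u(t,x)=\phi_\nu(x-q(t))\,
  e^{i\nu t+i\dot q(t)\cdot x-i\dot q(t)\cdot q(t)/2}
\end{equation*}
solves \eqref{eq:logNLS}, and that
$(\nabla+\kappa x)u=(\kappa q+i\dot q)u$. For this solution,
\eqref{eq:sharp} is an equality at $t=\pi/(2\omega)$.\qed

\begin{remark}
  Suppose instead that $-\kappa/2<\lambda<0$. Then \eqref{eq:identity},
  \eqref{eq:hellinger}, \eqref{eq:DQ} and Lemma~\ref{lem:distance} are
  unchanged, and global solutions with constant mass and energy are
  provided by \cite[Proposition~1.1]{ACS20}. Applying \eqref{eq:DQ} to
  $u(t)$ rather than to $u_0$, we get
  \begin{equation*}
    \left(1+\frac{2\lambda}{\kappa}\right)Q(u(t))
    \le Q(u(t))+\lambda D_\mu(u(t))=Q(u_0)+\lambda D_\mu(u_0)\le Q(u_0).
  \end{equation*}
  So \eqref{eq:lip} holds in this case too, and the stability theorem
  of \cite{ACS20} follows.
\end{remark}

\end{document}
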